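\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\usepackage{a4wide}
\usepackage{palatino}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,d}

\title{Short--time existence for the Schouten flow without gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Catino and Mantegazza that the {\em Schouten flow}, written as
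\[
\partial_t g=-2\Ric_g+\frac{R_g}{n-1}g\,,
\]
has a unique smooth short--time solution for every smooth initial metric on a closed manifold of dimension $n\geqslant3$. We take both the Ricci tensor and the scalar curvature as independent unknowns. This gives an ``extended'' system made of one heat equation and two ordinary differential equations, which is solved by a single application of the contraction principle. The Bianchi identity then shows that the new unknowns are the curvatures of the evolving metric. The argument needs no DeTurck trick, no harmonic map flow and no existence theorem for nonlinear parabolic or hyperbolic systems.
\end{abstract}

\maketitle

\section*{AI usage statement}
This paper, including its proofs, was written by an AI system. It has not been checked by a human referee.

\section{Introduction}

The {\em Ricci--Bourguignon flows}
\[
\partial_tg=-2\bigl(\Ric_g-\rho R_g g\bigr)\,,\qquad\rho\in\mathbb R\,,
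\]
go back to~\cite[Question~3.24]{Bourguignon1981}. When $\rho<\frac{1}{2(n-1)}$, the {\em DeTurck trick}~\cite{DeTurck1983} gives a unique short--time solution on any closed $n$--manifold, see~\cite{CatinoEtAl2017}. At the endpoint $\rho=\frac{1}{2(n-1)}$ the equation reads
\begin{equation}\label{eq:flow}
\partial_tg=-2\Ric_g+\alpha R_g g\qquad\text{ with }\qquad \alpha=\frac{1}{n-1}\,.
\end{equation}
Its velocity is a negative multiple of the Schouten tensor, whence the name {\em Schouten flow}. Here the scalar curvature no longer diffuses, and the DeTurck modification fails to be strictly parabolic. This case was recently settled by Catino and Mantegazza~\cite{CatinoMantegazza2026}, and our aim is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
For every closed smooth Riemannian manifold $(M^n,g_0)$ with $n\geqslant3$, there is $T>0$ such that equation~\eqref{eq:flow} has a solution $g$, smooth on $M\times[0,T)$, with $g(0)=g_0$. Any two smooth solutions with the same initial metric coincide as long as both are defined.
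\end{theorem}

The proof in~\cite{CatinoMantegazza2026}, the only earlier one known to us, replaces $R_g$ by an independent function $r$ and passes to the DeTurck gauge. The gauge introduces a transport term in the equation for $r$. The resulting parabolic--hyperbolic system is solved by carrying over to manifolds a theorem of Vol'pert and Khudyaev~\cite{VolpertKhudyaev1972}, and uniqueness for the flow is obtained through the harmonic map flow.

Our observation is that the gauge is unnecessary if $\Ric_g$ is also replaced by an independent tensor $S$. Then $g$ and $r$ satisfy ordinary differential equations, and $S$ satisfies a heat equation involving two derivatives of $g$ and $r$. The heat equation regains these two derivatives, while integrating the other two equations over a short time provides a small constant. Hence a contraction argument applies, with all three unknowns in the same Sobolev space. Its only linear input is an $L^2$ estimate for a fixed heat operator, which we prove by expanding in eigensections. Uniqueness for the flow follows at once, since every solution of equation~\eqref{eq:flow} solves the extended system.

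Several ingredients have precedents. The unknown $r$, and equation~\eqref{eq:z} for its defect, are taken from~\cite{CatinoMantegazza2026}. R{\aa}de~\cite{Rade1992} solved the Yang--Mills heat flow with the curvature as a separate unknown. Abrahams, Anderson, Choquet--Bruhat and York~\cite{AbrahamsEtAl1995} avoided a choice of spatial gauge for the Einstein equations by differentiating them in time and using the constraints. Parabolic equations coupled to ordinary differential equations appear in Hamilton's treatment of the linearized Ricci flow~\cite{Hamilton1982} and in Kotschwar's uniqueness proof~\cite{Kotschwar2014}, and our energy argument is in the spirit of the latter. Finally, we deduce smoothness from diffeomorphism invariance by the method of Ebin and Marsden~\cite{EbinMarsden1970}; see also~\cite{Angenent1990,Bruveris2017}.

In Section~\ref{sec:extended} we derive and solve the extended system. In Section~\ref{sec:constraint} we show that the identities $S=\Ric_g$ and $r=R_g$ persist in time, and deduce Theorem~\ref{thm:main}.

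\section{The extended curvature system}\label{sec:extended}

We write $\Delta_g=g^{ij}\nabla_i\nabla_j$ and $R_{ij}=g^{k\ell}R_{ikj\ell}$, and we identify $1$--forms with vector fields through $g$. For a symmetric $2$--tensor $S$ and a function $r$, set
\begin{align*}
(L_gS)_{ij}&=\Delta_gS_{ij}+2R_{ikj\ell}S^{k\ell}-R_{ik}S^k_j-R_{jk}S^k_i\,,\\
B_gS&=\diver_gS-\tfrac12\dd\tr_gS\,,\\
N_gr&=\tfrac{\alpha}{2}\bigl((n-2)\nabla^2r+(\Delta_gr)g\bigr)\,.
\end{align*}
Thus $L_g$ is the Lichnerowicz Laplacian, and the contracted Bianchi identity is $B_g\Ric_g=0$. If $\partial_tg=h$, the first variation of the Ricci tensor is
\[
\partial_t\Ric_g=-\tfrac12L_gh+\tfrac12\mathcal L_{B_gh}\,g\,,
\]
where $\mathcal L$ is the Lie derivative (see~\cite[Theorem~1.174]{Besse1987} or~\cite[Section~2.3]{Topping2006}). Since $L_g(rg)=(\Delta_gr)g$ and $B_g(rg)=-\frac{n-2}{2}\dd r$, it follows that
\begin{equation}\label{eq:ricci}
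\partial_t\Ric_g=L_gS-N_gr-\mathcal L_{B_gS}\,g\qquad\text{ whenever }\qquad\partial_tg=-2S+\alpha rg\,.
\end{equation}
The last term vanishes if $S=\Ric_g$. Discarding it, we are led to the {\em extended system}
\begin{equation}\label{eq:extended}
\begin{cases}
\partial_tg=-2S+\alpha rg\\
\partial_tr=2|S|_g^2-\alpha r^2\\
\partial_tS=L_gS-N_gr
\end{cases}
\end{equation}
for the triple $u=(g,r,S)$, which we abbreviate as $\partial_tu=F(u)$.

We have $\tr_gL_gS=\Delta_g\tr_gS$ and, because $\alpha=1/(n-1)$, also $\tr_gN_gr=\Delta_gr$. Therefore the first and third equations of the system imply
\begin{equation}\label{eq:trace}
\partial_t\tr_gS=\Delta_g(\tr_gS-r)+2|S|_g^2-\alpha r\tr_gS\,.
\end{equation}

\begin{lemma}\label{lem:lift}
If $g$ is a smooth solution of equation~\eqref{eq:flow}, then $(g,R_g,\Ric_g)$ solves system~\eqref{eq:extended}.
\end{lemma}
\begin{proof}
The first equation is the flow itself. The third follows from formula~\eqref{eq:ricci} and the Bianchi identity. The second is then formula~\eqref{eq:trace}.
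\end{proof}

We now solve the system for arbitrary smooth initial data $u_0=(g_0,r_0,S_0)$, where $g_0$ is a metric. Let $H^k$ denote the $L^2$ Sobolev spaces of functions or tensors on $(M,g_0)$. Fix an even integer $m>n/2+2$, and write $\|\cdot\|$ for the norm of $H^m$ and $L=L_{g_0}$.

\begin{lemma}[The linear estimate]\label{lem:linear}
Let $0<T\leqslant1$. Given symmetric $2$--tensors $S_*\in H^m$ and $f\in L^2(0,T;H^{m-2})$, there is a unique $S=G(S_*,f)\in L^2(0,T;H^m)$ such that
\[
S(t)=S_*+\int_0^t(LS+f)\dd s\qquad\text{ for almost every }t\,.
\]
The operator $G$ is linear and, with $C$ independent of $T$,
\[
\|G(S_*,f)\|_{L^2(0,T;H^m)}\leqslant C\bigl(\sqrt T\,\|S_*\|+\|f\|_{L^2(0,T;H^{m-2})}\bigr)\,.
\]
\end{lemma}
\begin{proof}
The operator $-L$ is the connection Laplacian $\nabla^*\nabla$ plus a symmetric term of order zero. By standard elliptic theory~\cite[Chapter~III, \S5]{LawsonMichelsohn1989}, $L^2$ has an orthonormal basis of smooth tensors $e_j$ with $Le_j=-\lambda_je_j$, the $\lambda_j$ are bounded below and, for even $k\geqslant0$, the squared $H^k$ norm of $\sum a_je_j$ is equivalent to $\sum(1+|\lambda_j|)^ka_j^2$. In this basis the equation is equivalent to
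\[
S_j(t)=e^{-\lambda_jt}S_{*j}+\int_0^te^{-\lambda_j(t-s)}f_j(s)\dd s\qquad\text{ for every }j\,.
\]
On $[0,1]$ the function $e^{-\lambda_jt}$ is at most $C$, and its integral is at most $C/(1+|\lambda_j|)$. Young's convolution inequality thus gives
\[
\|S_j\|_{L^2(0,T)}\leqslant C\sqrt T\,|S_{*j}|+\frac{C}{1+|\lambda_j|}\|f_j\|_{L^2(0,T)}\,.
\]
It remains to square, multiply by $(1+|\lambda_j|)^m$ and sum over $j$.
\end{proof}

Recall that, for $k>n/2$, the space $H^k$ embeds in $C^0$, products are continuous $H^k\times H^k\to H^k$, and $g\mapsto g^{-1}\in H^k$ is smooth on the open set of $H^k$ metrics. In coordinates, the coefficients of $L_g$ and $N_g$ are polynomials in $g^{-1}$, $g$, $\partial g$ and $\partial^2g$. Consequently, for every $k\geqslant m$,
\begin{equation}\label{eq:operators}
\text{$L_g,N_g:H^k\to H^{k-2}$ are bounded and depend smoothly on the metric $g\in H^k$.}
\end{equation}

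\begin{proposition}\label{prop:existence}
For every smooth $u_0=(g_0,r_0,S_0)$, system~\eqref{eq:extended} has a smooth solution with $u(0)=u_0$ on $M\times[0,T]$, for some $T>0$. Two smooth solutions with the same initial data agree on their common interval of existence.
\end{proposition}
\begin{proof}
{\em Step 1: the contraction.} For $0<T\leqslant1$, let $X_T$ be the Banach space of triples $u=(g,r,S)$ with $g,r\in C([0,T];H^m)$ and $S\in L^2(0,T;H^m)$, normed by
\[
\|u\|_{X_T}=\sup_{[0,T]}\|g\|+\sup_{[0,T]}\|r\|+\biggl(\int_0^T\|S\|^2\dd t\biggr)^{1/2}.
\]
Let $K\subset X_T$ be the closed ball of radius $\delta$ about the constant triple $\overline u=(g_0,r_0,0)$. We take $\delta\leqslant\delta_0$, where $\delta_0\leqslant1$ is so small that, on the $H^m$ ball of radius $2\delta_0$ about $g_0$, every $g$ is a metric and the maps $g\mapsto g^{-1},L_g,N_g$ are bounded together with their differentials. The constants $C$ and $C_0$ below do not depend on $\delta$ or $T$.

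For $u$ in a neighborhood of $K$ and initial data $w=(g_*,r_*,S_*)\in H^m$, define
\[
\Phi(u,w)=\biggl(g_*+\int_0^tf_1\dd s\,,\ \ r_*+\int_0^tf_2\dd s\,,\ \ G(S_*,f_3)\biggr)\,,
\]
where
\[
f_1=-2S+\alpha rg\,,\qquad f_2=2|S|_g^2-\alpha r^2\,,\qquad f_3=(L_g-L)S-N_gr\,.
\]
Here $f_1,f_2\in L^1(0,T;H^m)$ and $f_3\in L^2(0,T;H^{m-2})$. The map $\Phi$ takes values in $X_T$ and is smooth, being composed of $g\mapsto g^{-1},L_g,N_g$ and bounded multilinear maps. By Lemma~\ref{lem:linear}, a triple $u\in K$ is a fixed point of $\Phi(\cdot,w)$ if and only if
\begin{equation}\label{eq:integral}
u(t)=w+\int_0^tF(u)\dd s\qquad\text{ in $H^{m-2}$, for almost every }t\,.
\end{equation}

Let $u\in K$, and let $f_i'$ be the derivative of $f_i$ at $u$ in a direction $(g',r',S')$ of norm one in $X_T$. Since $\|(L_g-L)S'\|_{H^{m-2}}\leqslant C\delta\|S'\|$, at almost every time we have
\begin{align*}
\|f_1'\|&\leqslant C\bigl(1+\|S'\|\bigr)\,,\\
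\|f_2'\|&\leqslant C\bigl(1+\|S\|^2+\|S\|\,\|S'\|\bigr)\,,\\
\|f_3'\|_{H^{m-2}}&\leqslant C\bigl(1+\|S\|+\delta\|S'\|\bigr)\,.
\end{align*}
Take the $L^1(0,T)$ norm of the first two lines and the $L^2(0,T)$ norm of the third. As $\int_0^T\|S\|^2\dd t\leqslant\delta^2$ and $\int_0^T\|S'\|^2\dd t\leqslant1$, each of the three is at most $C(\delta+\sqrt T)$. At $u=\overline u$, on the other hand, the $f_i$ are the fixed smooth tensors $\alpha r_0g_0$, $-\alpha r_0^2$ and $-N_{g_0}r_0$. By Lemma~\ref{lem:linear}, we conclude that
\[
\sup_{u\in K}\|D_u\Phi(u,w)\|_{X_T\to X_T}\leqslant C_0\bigl(\delta+\sqrt T\bigr)\,,\qquad
\|\Phi(\overline u,w)-\overline u\|_{X_T}\leqslant C_0\bigl(\sqrt T+\|w-u_0\|\bigr)\,.
\]
Fix $\delta$ with $C_0\delta\leqslant1/4$. If $C_0\sqrt T\leqslant\delta/4$ and $C_0\|w-u_0\|<\delta/4$, then $\Phi(\cdot,w)$ is $\frac12$--Lipschitz on $K$ and maps $K$ into its interior. Hence equation~\eqref{eq:integral} has exactly one solution $U(w)$ in $K$, and it is an interior point. Since $\Id-D_u\Phi$ is invertible, the implicit function theorem shows that $w\mapsto U(w)\in X_T$ is smooth.

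\smallskip
{\em Step 2: smoothness.} Fix such a $T$ and let $u=U(u_0)$. Given smooth vector fields $V_1,\dots,V_p$ on $M$, with flows $\varphi^1,\dots,\varphi^p$, set
\[
\varphi_\sigma=\varphi^1_{\sigma_1}\circ\dots\circ\varphi^p_{\sigma_p}\qquad\text{ for }\sigma\in\mathbb R^p.
\]
The operator $F$ commutes with pullback by diffeomorphisms, so $\varphi_\sigma^*u$ solves equation~\eqref{eq:integral} with $w=\varphi_\sigma^*u_0$. As $\sigma\to0$, the operators $\varphi_\sigma^*$ are uniformly bounded on $H^m$ and converge strongly to the identity, hence $\varphi_\sigma^*u\to u$ in $X_T$. For small $\sigma$ we therefore have $\varphi_\sigma^*u\in K$, and the uniqueness in Step~1 gives
\[
\varphi_\sigma^*u=U(\varphi_\sigma^*u_0)\,.
\]
Because $u_0$ is smooth, the right--hand side is a smooth function of $\sigma$ with values in $X_T$. Applying $\partial_{\sigma_1}\cdots\partial_{\sigma_p}$ at $\sigma=0$, we find that the distribution $\mathcal L_{V_p}\cdots\mathcal L_{V_1}u$ belongs to $X_T$.

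Near any given point we may take the $V_i$ to be coordinate fields, for which Lie derivatives are partial derivatives of the components. As $p$ is arbitrary and $M$ is compact, we obtain $g,r\in C([0,T];H^k)$ and $S\in L^2(0,T;H^k)$ for every $k$. By property~\eqref{eq:operators}, $F(u)\in L^1(0,T;H^k)$ for every $k$. Equation~\eqref{eq:integral} then gives $u\in C([0,T];H^k)$ with $u(0)=u_0$ and, by induction on $j$, $u\in C^j([0,T];H^k)$ for all $j$ and $k$. Thus $u$ is smooth on $M\times[0,T]$.

\smallskip
{\em Step 3: uniqueness.} Any smooth solution starting from $u_0$ satisfies $\|u-\overline u\|_{X_T}\to0$ as $T\to0$, so it lies in $K$ for small $T$. By Step~1, two such solutions agree for a short time. If they agreed on a maximal interval $[0,t_*]$, with $t_*$ interior to their common interval of existence, the same argument with initial data $u(t_*)$ would contradict maximality.
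\end{proof}

\section{Propagation of the constraints and return to the Schouten flow}\label{sec:constraint}

It remains to show that, for geometric initial data, $r$ and $S$ are the curvatures of $g$.

\begin{proposition}\label{prop:constraint}
If a smooth solution $(g,r,S)$ of system~\eqref{eq:extended} on $M\times[0,T]$ satisfies $r=R_g$ and $S=\Ric_g$ at $t=0$, then it does so for all $t\in[0,T]$.
\end{proposition}
\begin{proof}
By formula~\eqref{eq:trace} and the equation for $r$, the function $z=\tr_gS-r$ satisfies
\begin{equation}\label{eq:z}
\partial_tz=\Delta_gz-\alpha rz\qquad\text{ with }\qquad z(0)=0\,.
\end{equation}
The maximum principle gives $r=\tr_gS$, so it suffices to prove that $P=\Ric_g-S$ vanishes.

Let $\beta=B_gP$. By the Bianchi identity, $\beta=-B_gS$. Subtracting the equation for $S$ from formula~\eqref{eq:ricci}, we get
\[
\partial_tP=\mathcal L_\beta g\,.
\]
Moreover, commuting derivatives,
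\[
\bigl(B_g\mathcal L_\beta g\bigr)_j=\nabla^i(\nabla_i\beta_j+\nabla_j\beta_i)-\nabla_j\nabla^i\beta_i=\Delta_g\beta_j+R_{ij}\beta^i\,.
\]
We now differentiate $\beta_j=g^{ik}\bigl(\nabla_iP_{kj}-\frac12\nabla_jP_{ik}\bigr)$ in time. With $h=\partial_tg$, and $*$ denoting linear combinations of contractions, this yields
\[
\partial_t\beta=\Delta_g\beta+\Ric_g(\beta,\cdot)+h*\nabla P+\nabla h*P\,,
\]
the last two terms coming from the variations of $g^{-1}$ and of the Christoffel symbols. Consider the energy
\[
E(t)=\int_M\bigl(|P|_g^2+|\beta|_g^2\bigr)\dd\mu_g\,.
\]
The tensors $h$, $\nabla h$ and $\Ric_g$ are bounded on $M\times[0,T]$, so the time derivatives of the norms and of the volume form contribute at most $CE$ to $E'$. Integrating by parts in the terms $\langle\Delta_g\beta,\beta\rangle$ and $\langle h*\nabla P,\beta\rangle$, we obtain
\[
E'\leqslant-2\int_M|\nabla\beta|_g^2\dd\mu_g+C\int_M|P|_g|\nabla\beta|_g\dd\mu_g+CE\leqslant C'E\,.
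\]
Since $E(0)=0$, Gronwall's inequality gives $E\equiv0$, and so $P\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(g,r,S)$ be the solution given by Proposition~\ref{prop:existence} for the initial data $(g_0,R_{g_0},\Ric_{g_0})$. By Proposition~\ref{prop:constraint}, the first equation of system~\eqref{eq:extended} is equation~\eqref{eq:flow}, which proves existence.

If $g_1$ and $g_2$ are smooth solutions of equation~\eqref{eq:flow} starting from $g_0$, then by Lemma~\ref{lem:lift} the triples $(g_i,R_{g_i},\Ric_{g_i})$ solve system~\eqref{eq:extended} with the same initial data. They coincide by Proposition~\ref{prop:existence}, hence $g_1=g_2$.
\end{proof}

Rescaling time by the factor $n-2$ gives the statement in its usual normalization.

\begin{corollary}[Schouten flow]
On a closed manifold of dimension $n\geqslant3$, every smooth metric is the initial value of a unique smooth short--time solution of
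\[
\partial_tg=-2A_g\,,\qquad\text{ where }\qquad A_g=\frac{1}{n-2}\biggl(\Ric_g-\frac{R_g}{2(n-1)}g\biggr)\,.
\]
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AbrahamsEtAl1995}
A.~Abrahams, A.~Anderson, Y.~Choquet--Bruhat and J.~W. York, Jr., \emph{Einstein and Yang--Mills theories in hyperbolic form without gauge fixing}, Phys. Rev. Lett. \textbf{75} (1995), 3377--3381.

\bibitem{Angenent1990}
S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Besse1987}
A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Bourguignon1981}
J.--P. Bourguignon, \emph{Ricci curvature and Einstein metrics}, Global differential geometry and global analysis (Berlin, 1979), Lecture Notes in Math., vol.~838, Springer, Berlin, 1981, pp.~42--63.

\bibitem{Bruveris2017}
M.~Bruveris, \emph{Regularity of maps between Sobolev spaces}, Ann. Global Anal. Geom. \textbf{52} (2017), 11--24.

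\bibitem{CatinoEtAl2017}
G.~Catino, L.~Cremaschi, Z.~Djadli, C.~Mantegazza and L.~Mazzieri, \emph{The Ricci--Bourguignon flow}, Pacific J. Math. \textbf{287} (2017), 337--370.

\bibitem{CatinoMantegazza2026}
G.~Catino and C.~Mantegazza, \emph{Short--time existence for the Schouten flow}, arXiv:2609.06503 (2026).

\bibitem{DeTurck1983}
D.~M. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{EbinMarsden1970}
D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{Hamilton1982}
R.~S. Hamilton, \emph{Three--manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Kotschwar2014}
B.~Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014), 149--176.

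\bibitem{LawsonMichelsohn1989}
H.~B. Lawson, Jr. and M.--L. Michelsohn, \emph{Spin geometry}, Princeton University Press, Princeton, 1989.

\bibitem{Rade1992}
J.~R{\aa}de, \emph{On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem{Topping2006}
P.~Topping, \emph{Lectures on the Ricci flow}, London Math. Soc. Lecture Note Ser., vol.~325, Cambridge University Press, Cambridge, 2006.

\bibitem{VolpertKhudyaev1972}
A.~I. Vol'pert and S.~I. Khudyaev, \emph{On the Cauchy problem for composite systems of nonlinear differential equations}, Mat. Sb. (N.S.) \textbf{87(129)} (1972), 504--528.

\end{thebibliography}

\end{document}
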